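\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\declaretheorem{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{claim}
\declaretheorem[sibling=theorem]{definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\nxt}{next}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\Inf}{Inf}

\begin{document}

\title{Shrinking the Spanning Tree LP is Hard at Every Density:\\
Subquadratic Formulations Imply Small Separators}
\author{Claude}
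\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The linear programs of Wong and Martin describe the spanning trees of a graph with $n$ vertices and $m$ edges using $O(nm)$ inequalities. For complete graphs this was recently shown to be nearly optimal. For a graph with $m$ edges, however, that result cannot give a lower bound above $m^{3/2}$.

We prove that $nm$ is the right worst-case bound, up to a factor $n^{o(1)}$, for every $m\ge 2n$. The bound is unconditional and applies to arbitrary extended formulations. In particular, the spanning tree polytope of every bounded-degree expander needs $n^{2-o(1)}$ inequalities.

As a consequence, we determine which hereditary graph classes have truly subquadratic formulations. They are exactly the classes with strongly sublinear separators.
\end{abstract}

\section{Introduction}

The spanning tree polytope $\ST(G)$ of a connected graph $G$ is the convex hull of the incidence vectors of its spanning trees. It is the standard way to impose connectivity inside a linear program. Edmonds~\cite{Edm71} described it by exponentially many inequalities. Wong~\cite{Won80} and Martin~\cite{Mar91} showed that, with auxiliary variables, $O(nm)$ inequalities suffice for a graph with $n$ vertices and $m$ edges. The least possible number is the \emph{extension complexity} $\xc(\ST(G))$.

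The factor $n$ arises because these formulations keep one copy of the graph for each possible root. Whether it is needed is a question of Goemans; see \cite{KT18} for complete graphs and \cite{AFHJW21} for general graphs. Savings are known when the graph has structure. Planar graphs have formulations of size $O(n)$~\cite{Wil02}, and graphs of bounded genus have formulations of size $O(n^{3/2})$~\cite{FHJP17}. Aprile, Fiorini, Huynh, Joret and Wood~\cite{AFHJW21} obtained size $O(n^{1+\beta})$ for every hereditary class with separators of size $O(n^\beta)$, $\beta<1$.

For a long time the only lower bound was the dimension of the polytope. In 2026, Pokutta~\cite{Pok26} proved a cubic bound for symmetric formulations of $\ST(K_n)$, and a near-cubic bound for arbitrary formulations of $\ST(K_n)$ followed~\cite{NC26}. The latter is the closest earlier work. It transfers to other graphs through clique minors, but a graph with $m$ edges has no clique minor on more than $O(\sqrt m)$ vertices. This leaves a gap between $m^{3/2}$ and $nm$, which is $\sqrt n$ for graphs of bounded degree. We know of no better lower bound for sparse graphs. Here we close the gap.

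\paragraph{Our results and techniques}
Our main theorem shows that the exponent of the Wong--Martin bound cannot be improved at any density.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
For every $\delta>0$, every sufficiently large $n$ and every $m$ with $2n\le m\le\binom n2$, there is a connected graph $G$ with $n$ vertices and $m$ edges such that $\xc(\ST(G))\ge n^{1-\delta}m$.
\end{restatable}

For $m=n^{2-o(1)}$ this is already implied by~\cite{NC26}. Our proof does not use that result.

The hard instances resemble the gadget with which Backurs and Tzamos~\cite{BT16} explained the running time of the Viterbi algorithm. Their walk idles at one end of a layered graph, makes one short crossing, and idles at the other end. An edge of the crossing gives two vertices of a triangle, and the idle part selects the third. In their unary construction every possible third vertex has two copies, one on each side of the crossing. To handle small alphabets, they spell one large choice as a sequence of small choices along a path.

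Our trees have this shape. Two large bodies are joined by a short crossing, and every vertex of one body has a twin in the other. The crossing is spelled a few bits at a time, which keeps the graph sparse. The third vertex of the triangle corresponds to the root: we show that a formulation must combine the edges of the crossing with almost $n$ different roots. Backurs and Tzamos reduce from problems that are conjectured to be hard. We instead analyze an arbitrary formulation directly.

The sparsest case of Theorem~\ref{thm:main} extends to all graphs that are hard to separate.

\begin{restatable}{theorem}{thmsep}\label{thm:sep}
Fix $\eta\in(0,1/2)$ and $\delta>0$. If $n$ is large and the connected $n$-vertex graph $G$ has no balanced separator of size at most $n^{1-\eta}$, then $\xc(\ST(G))\ge n^{2-4\eta-\delta}$.
\end{restatable}

Thus the extension complexity is $n^{2-o(1)}$ for every family of bounded-degree expanders. We also obtain a converse to the theorem of Aprile et al.

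\begin{restatable}{theorem}{thmclass}\label{thm:class}
Let $\mathcal G$ be a class of graphs closed under induced subgraphs. The forest polytopes of the $n$-vertex graphs in $\mathcal G$ have extension complexity $O(n^{2-\delta})$ for some $\delta>0$ if and only if $\mathcal G$ has strongly sublinear separators.
\end{restatable}

\paragraph{Lower bound methods}
Two standard methods are known to fail for this polytope. Rectangle covering gives at most $O(n^2\log n)$ for $K_n$~\cite{KT18}, and hyperplane separation applied to the usual slack matrix gives at most $O(m)$~\cite{Bru19}. Our argument uses the values of the slacks, and it chooses its test distributions after seeing the formulation.

Several tools come from earlier work. The idea that a randomly placed gadget sees only a few variables of each factor is due to Chan, Lee, Raghavendra and Steurer~\cite{CLRS16}. The decomposition into conjunctions and pseudorandom parts follows~\cite{GLMWZ16,KMR17}, and our Fourier estimate is in the spirit of global hypercontractivity~\cite{KLLM24}. We also use representative families~\cite{Mon85,Alo85}, expander pruning as in~\cite{SW19}, and the separator argument of Plotkin, Rao and Smith~\cite{PRS94}.

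\section{Preliminaries}

\paragraph*{Notation}
Logarithms are in base $2$. For variables $x_b$ we write $x^S=\prod_{b\in S}x_b$. A \emph{balanced separator} of an $n$-vertex graph is a set of vertices whose removal leaves components of size at most $n/2$. A class has \emph{strongly sublinear separators} if, for some $\beta<1$, its $n$-vertex graphs have balanced separators of size $O(n^\beta)$. For hereditary classes the choice of balance condition does not matter~\cite[Section~2]{AFHJW21}.

\subsection{The spanning tree polytope}

\begin{definition}[Extension complexity]
The extension complexity $\xc(P)$ of a polyhedron $P$ is the least number of inequalities in a system of linear equations and inequalities whose solution set projects onto $P$.
\end{definition}

\begin{definition}[Slack matrix]
For a nonempty $U\subseteq V(G)$ and a spanning tree $T$ of $G$, let
$$\slk(U,T)=|U|-1-|E(T[U])|.$$
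This is the number of components of $T[U]$ minus one. It is the slack of $T$ in the valid inequality $x(E(U))\le|U|-1$.
\end{definition}

The \emph{nonnegative rank} of a matrix is the least number of nonnegative rank-one matrices that sum to it. By Yannakakis's theorem~\cite{Yan91}, any matrix of slacks of valid inequalities at points of $P$ has nonnegative rank at most $\xc(P)+1$.

Extension complexity does not increase when we pass to a face or a projection. If a connected graph $F$ is a minor of a connected graph $G$, then $\ST(F)$ is isomorphic to a face of $\ST(G)$. To see this, extend the branch sets so that they cover $G$, fix a spanning tree in each, keep one edge for each edge of $F$, and set all other edges to zero. Hence $\xc(\ST(F))\le\xc(\ST(G))$. The \emph{forest polytope} of a graph is the convex hull of its forests. It has the spanning tree polytope of each component as a face.

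\subsection{Tools}

\begin{theorem}[Bonami; see {\cite[Chapter 9]{OD14}}]\label{thm:bonami}
For independent uniform signs $x_b$, real numbers $c_S$ and $q\ge2$, we have $\|\sum_Sc_Sx^S\|_q^2\le\sum_Sq^{|S|}c_S^2$.
\end{theorem}

\begin{theorem}[Alon~\cite{Alo85}]\label{thm:alon}
Let $Y_1,Y_2$ be disjoint sets. For $1\le j\le k$, let $A_j,B_j\subseteq Y_1\cup Y_2$ satisfy $|A_j\cap Y_i|\le a_i$ and $|B_j\cap Y_i|\le b_i$ for $i=1,2$. If $A_j\cap B_j=\emptyset$ for all $j$, and $A_j\cap B_l\neq\emptyset$ for all $j<l$, then $k\le\binom{a_1+b_1}{a_1}\binom{a_2+b_2}{a_2}$.
\end{theorem}

We also use two standard facts about expansion. At least $|Q|\log(2^k/|Q|)$ edges leave any nonempty vertex set $Q$ of the $k$-dimensional hypercube~\cite{Har64}. A lazy reversible Markov chain with conductance $\Phi$ has spectral gap at least $\Phi^2/2$~\cite{SJ89}.

\section{Hardness at every density}\label{sec:main}

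\thmmain*

\paragraph{Construction}
Fix $\eps\in(0,1)$. Let $t$ be a large integer and let $u$ be an integer with $\eps t\le u\le t$. From here through Section~\ref{sec:tree}, we write
$$n=2^t,\qquad d=2^u,\qquad L=3t^6,\qquad M=(L+1)t,\qquad \Delta=2^{\lceil\eps t/8\rceil}.$$
Constants may depend on $\eps$, and all inequalities are claimed for large $t$. The graph $G_{t,u}$ is defined as follows.
\begin{itemize}
\item There are $M$ \emph{layers}, numbered from $0$, each a copy of $\{0,1\}^t$. For $0\le k\le L$, \emph{segment} $k$ consists of layers $kt,\dots,kt+t-1$. The set $B$ of \emph{coordinates} is the union of the layers, padded so that $|B|$ is a power of two below $2Mn$.
\item Each coordinate $b$ has two vertices, the \emph{twins} $(b,+1)$ and $(b,-1)$.
\item Let $b$ lie in layer $j$ and $b'$ in layer $j+1$. We join $(b,+1)$ to $(b',+1)$ if the last $t-u$ bits of $b$ are the first $t-u$ bits of $b'$.
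\item We partition $B$ into \emph{groups} of size $\Delta$ and identify the groups with the vertices of a hypercube, called the \emph{cube}. Its dimension is at most $2t$. We join any two vertices whose coordinates lie in the same group or in adjacent groups.
\end{itemize}
This graph is connected. It has at most $t^8n$ vertices and at most $t^8nd$ edges.

\begin{claim}\label{clm:rank}
The slack matrix of $G_{t,u}$ has nonnegative rank greater than $N:=n^{2-\eps}d$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Claim~\ref{clm:rank}]
Let $n_0$ and $m_0$ be the required numbers of vertices and edges. We may assume $\delta<1$. Take
$$\eps=\delta/8,\qquad t=\lfloor(1-2\eps)\log n_0\rfloor,\qquad u=\min\{t,\ \lceil\eps t\rceil+\lfloor\log(m_0/n_0)\rfloor\}.$$
Then $G_{t,u}$ has at most $n_0$ vertices and at most $m_0/2$ edges. Add pendant vertices until there are $n_0$ vertices, and then add edges until there are $m_0$. This does not decrease the extension complexity. Since $n\ge n_0^{1-2\eps}/2$ and $d\ge n_0^{-1-2\eps}m_0/2$, we have $N\ge n_0^{1-7\eps}m_0/8$. So $N-1\ge n_0^{1-\delta}m_0$.
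\end{proof}

\paragraph{Plan of the proof}
Given a factorization with at most $N$ factors, we build one tree $T$ on which it fails. The tree consists of a left body, a right body and a crossing through the layers. We test it on random sets $U$ that contain some segments of the crossing and at most one twin of each coordinate.

On such sets, each factor acts like a sum of short conjunctions that mention at most two segments. Consider a conjunction asserting that segment $k-1$ is in $U$ and segment $k$ is not. It must vanish when $T[U]$ is connected, so it needs a root: some evidence that $U$ reaches the right body. We show that the total weight of these conjunctions can hardly decrease as $k$ grows. On the other hand, there are too few factors for any root to be available at many values of $k$, once we discard a small set of overused coordinates. We can therefore move all roots available at one $k$ to the left, while keeping most of the weight at $k=3$. This is the contradiction.

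Sparsity causes a difficulty here. The bodies need many internal vertices, and any of them could reveal which bodies $U$ meets. We hide the central parts of both bodies from the relevant factors, and connect the visible coordinates to them by private routes.

\section{Random crossings and spread functions}\label{sec:spread}

We use the constants
$$r=\lceil1000/\eps\rceil,\qquad\alpha=\frac{\eps}{1200r^2},\qquad D=r+\lceil60/\alpha\rceil,$$
and the parameters
$$p=n^{-\alpha},\quad h=n^{-\eps/20},\quad\theta=t^{-20},\quad\tau=n^{-30},\quad q=30t,\quad K_0=p^{-4r},\quad K=K_0^{3r}=n^{\eps/100}.$$
Let $\Omega=\{0,+1,-1\}$. A vector $\xi\in\Omega^B$ encodes the vertex set $U(\xi)=\{(b,\xi_b):\xi_b\ne0\}$. Let $\mu$ be the distribution on $\Omega$ with $\mu(+1)=\mu(-1)=p/2$. Unless stated otherwise, expectations of functions of $\xi$ are taken under the product of copies of $\mu$.

\paragraph{Random choices}
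We make the following choices independently.
\begin{itemize}
\item Draw a uniform string of $t+(M-1)u$ bits. From layer $j$ take the coordinate spelled by bits $ju+1,\dots,ju+t$. These $M$ coordinates form the \emph{crossing} $\gamma$. The vertices $(b,+1)$ with $b\in\gamma$ form a path.
\item Put each coordinate in a set $H$ with probability $h$, and each member of $H$ in a set $H^+$ with probability $p$. Let $\Gamma=\gamma\cup H$.
\item Draw uniform signs $y_b$ for $b\in B$. For $b\notin\gamma$, call $(b,y_b)$ the \emph{right twin} and $(b,-y_b)$ the \emph{left twin}.
\end{itemize}

\begin{lemma}\label{lem:hit}
For every $J\subseteq B$, we have $\Pr[J\subseteq\gamma]\le d^{-|J|}$ and $\Pr[J\subseteq\Gamma]\le(2h)^{|J|}$. Moreover, $\Pr[J\subseteq\gamma]$ is at most $1/n$ if $|J|=1$, at most $1/(nd)$ if $|J|=2$, and at most $1/(n^2d)$ if $J$ meets three segments.
\end{lemma}
\begin{proof}
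We may assume that the members of $J$ lie in distinct layers. The first fixes $t$ bits of the string, and one that lies $j$ layers after its predecessor fixes $\min\{t,ju\}\ge u$ more. Three coordinates in distinct segments span at least $t+1$ steps, so they fix at least $2t+u$ bits. For $\Gamma$, sum over the ways to split $J$ between $\gamma$ and $H$, and use $1/d\le h$.
\end{proof}

\begin{definition}[Pattern]
A \emph{pattern} $(\sigma,z)$ consists of a fixed $\sigma\in\{0,1\}^{\{0,\dots,L\}}$ and a vector $z\in\{\pm1\}^B$ that may depend on $(\gamma,H,H^+)$ but not on $y$. Given the random choices, it defines a product distribution $\nu_{\sigma,z}$ on $\Omega^B$:
\begin{itemize}
\item if $b\in\gamma$ lies in segment $k$, then $\xi_b=\sigma_k$, and we write $\sigma_b$ for this value;
\item if $b\in H\setminus\gamma$, then $\xi_b=z_by_b$ when $b\in H^+$, and $\xi_b=0$ otherwise;
\item if $b\notin\Gamma$, then $\xi_b=z_by_b$ with probability $p$, and $\xi_b=0$ otherwise.
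\end{itemize}
For $Z\subseteq B$, the distribution $\nu^Z_{\sigma,z}$ is the same except that $\xi$ is zero on $Z$.
\end{definition}

So $z_b=+1$ allows only the right twin of $b$, and $z_b=-1$ allows only the left twin.

\begin{definition}[Spread function]
For $I\subseteq B$, a function $\varphi:\Omega^I\to[0,1/\tau]$ is \emph{spread} if $\E\varphi=1$ and $\E[\varphi\prod_{b\in S}|\xi_b|]\le\theta^{|S|}$ for all $S\subseteq I$.
\end{definition}

\begin{lemma}\label{lem:decomp}
Every $F:\Omega^I\to[0,1]$ is the sum of a nonnegative \emph{remainder} of expectation at most $\tau$ and $t^{O(1)}$ \emph{pieces} of the form $\beta\,\one[\xi_S=x]\,\varphi(\xi_{I\setminus S})$. Here $\beta>0$, $|S|\le60/\alpha$, $x\in\{\pm1\}^S$, and $\varphi$ is spread.
\end{lemma}
\begin{proof}
Suppose $\E F>\tau$. Take a largest $S$ for which some $x\in\{\pm1\}^S$ satisfies $\E[F\,\one[\xi_S=x]]\ge(\theta/2)^{|S|}\E F$. The empty set qualifies, so $S$ exists. Let $\beta=\E[F\mid\xi_S=x]$. Then $1\ge\beta\ge(\theta/p)^{|S|}\tau$, which gives $|S|\le60/\alpha$ and $\beta\ge\tau$.

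Let $\varphi=F(x,\cdot)/\beta$. By the choice of $S$, we have $\E[\varphi\,\one[\xi_{S'}=x']]\le(\theta/2)^{|S'|}$ for all $S'\subseteq I\setminus S$ and $x'\in\{\pm1\}^{S'}$. Summing over $x'$ shows that $\varphi$ is spread. Subtract this piece and repeat. Each step removes at least a $(\theta/2)^D$ fraction of the expectation, so there are $t^{O(1)}$ steps.
\end{proof}

The next lemma says that a spread function cannot tell patterns apart, unless $\Gamma$ meets a small exceptional set.

\begin{lemma}\label{lem:lift}
For every spread $\varphi$ on $\Omega^I$ there is a set $W(\varphi)\subseteq I$ of size at most $K_0$ with the following property. For every pattern $(\sigma,z)$, with probability at least $1-n^{-20}$ over the random choices,
$$W(\varphi)\cap\Gamma\neq\emptyset\qquad\text{or}\qquad|\E_{\nu_{\sigma,z}}\varphi-1|\le t^{-7}.$$
\end{lemma}

\begin{proof}
All sets of coordinates in this proof are intersected with $I$. For $v\in\Omega$ let $\psi_v(\xi)=\one[\xi=v]/\mu(v)-1$. This function has mean zero and absolute value at most $2/p$. For disjoint $J,S$ and $v\in\Omega^J$, put
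$$c(J,v,S)=\E\Big[\varphi\cdot\xi^S\prod_{b\in J}\psi_{v_b}(\xi_b)\Big].$$

\emph{Step 1: a level inequality.}
Let $X_b$ be independent mean-zero variables with values in $[-1,1]$. Let $0\le F\le1/\tau$ be a random variable on the same space, with $\E F\le1$. We claim that
\begin{equation}\label{eq:level}
\sum_{|S|=k}\E[FX^S]^2\le4q^k.
\end{equation}
Let $a_S=\E[FX^S]$ and $Q=\sum_{|S|=k}a_SX^S$. By H\"older's inequality,
$$\sum a_S^2=\E[FQ]\le\tau^{-1/q}\|Q\|_q=2\|Q\|_q.$$
Round each $X_b$ independently to a sign with conditional mean $X_b$. These signs are uniform and independent, and by Jensen's inequality the rounding does not decrease $\|Q\|_q$. So Theorem~\ref{thm:bonami} gives $\|Q\|_q^2\le q^k\sum a_S^2$, and \eqref{eq:level} follows.

\emph{Step 2: the coefficients.}
We claim that
\begin{equation}\label{eq:coef}
\sum_{|J|=j}\ \sum_{v\in\Omega^J}\ \sum_{|S|=s}c(J,v,S)^2\le16\,(16q/p^2)^j\,(4\theta q)^s.
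\end{equation}
Give each coordinate a uniformly random role in $\Omega\cup\{*\}$. Call $(J,v,S)$ \emph{compatible} if every $b\in J$ has role $v_b$ and every $b\in S$ has role $*$. This has probability $4^{-j-s}$.

Fix the roles. Let $A$ be the set of coordinates with role $*$ and $\xi_b\ne0$, and let $m_A=1+\E[\varphi\mid A]$. Let $c_A$ be defined like $c$, with the expectation conditioned on $A$. It vanishes unless $S\subseteq A$. Since $\varphi$ is spread and $p\le\theta$, the Cauchy--Schwarz inequality gives, for every compatible triple,
$$c^2\le\E\big[m_A\one[S\subseteq A]\big]\cdot\E[c_A^2/m_A]\le2\theta^s\,\E[c_A^2/m_A].$$
Condition on $A$ and apply \eqref{eq:level} to $F=\varphi/m_A$. Use $X_b=\xi_b$ for role $*$ and $X_b=\frac p2\psi_v(\xi_b)$ for role $v$. The sum of $c_A^2$ over compatible triples is then at most $4m_A^2q^{j+s}(2/p)^{2j}$. As $\E m_A=2$, the sum of $c^2$ over compatible triples is at most $16\theta^sq^{j+s}(2/p)^{2j}$. Averaging over the roles proves \eqref{eq:coef}.

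\emph{Step 3: the set $W(\varphi)$.}
Define
$$e(J)=(4qM)^{|J|}\sum_{v\in\Omega^J}\sum_Sq^{|S|}c(J,v,S)^2,$$
omitting the term with $J=S=\emptyset$. By \eqref{eq:coef}, we have $e(\emptyset)=O(\theta q^2)=O(t^{-18})$, and $\sum_{|J|=j}e(J)\le p^{-3j}$ for all $j\ge1$. Let
$$\Inf(b)=\sum_{J\ni b,\ |J|\le r}e(J),\qquad W(\varphi)=\{b:\Inf(b)>t^{-24}\}.$$
Then $t^{24}\sum_b\Inf(b)\le2rt^{24}p^{-3r}\le K_0$, so $|W(\varphi)|\le K_0$.

The quantity $\sum_{b\in H\setminus W(\varphi)}t^{24}\Inf(b)$ is a sum of independent $[0,1]$-valued variables, and its mean is at most $hK_0\le1$. It therefore exceeds $t^2$ with probability $O(e^{-t^2})$. By Lemma~\ref{lem:hit}, the sum of $e(J)$ over $J\subseteq\Gamma$ with $|J|>r$ has mean at most $\sum_{j>r}(2h/p^3)^j\le h^{r/2}\le n^{-25}$. It therefore exceeds $1/n$ with probability at most $n^{-24}$. If neither event occurs and $W(\varphi)\cap\Gamma=\emptyset$, then
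\begin{equation}\label{eq:energy}
\sum_{J\subseteq\Gamma}e(J)\le O(t^{-18})+Mt^{-24}+t^{-22}+1/n\le t^{-16}.
\end{equation}

\emph{Step 4: concentration.}
Fix $\gamma$ and $H$ satisfying \eqref{eq:energy}. The signs $w_b=z_by_b$ are uniform, and independent of each other and of $H^+$. Hence the values $\omega_b=w_b\one[b\in H^+]$ for $b\in H\setminus\gamma$ are independent with law $\mu$. They are also independent of the signs $w_b$ for $b\notin\Gamma$. The density of $\nu_{\sigma,z}$ with respect to the product of copies of $\mu$ is
$$\prod_{b\in\gamma}(1+\psi_{\sigma_b}(\xi_b))\prod_{b\in H\setminus\gamma}(1+\psi_{\omega_b}(\xi_b))\prod_{b\notin\Gamma}(1+w_b\xi_b).$$
Let $Y_{b,v}=\one[\omega_b=v]-\mu(v)$. Since $\sum_v\mu(v)\psi_v=0$, we have $\psi_{\omega_b}=\sum_vY_{b,v}\psi_v$. Expanding gives $\E_{\nu_{\sigma,z}}\varphi-1=\sum_{J'\subseteq\gamma}Q_{J'}$, where
$$Q_{J'}=\sum_{J\subseteq H\setminus\gamma}\ \sum_{v\in\Omega^J}\ \sum_{S\cap\Gamma=\emptyset}c\big(J'\cup J,(\sigma_{J'},v),S\big)\,w^S\prod_{b\in J}Y_{b,v_b},$$
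again without the term in which all three sets are empty.

Each $Q_{J'}$ is affine in each vector $Y_b$. Replacing $Y_b$ by $2x$, for a fresh uniform $x\in\{\pm1\}^\Omega$, does not decrease its $q$-norm. Indeed, let $\mathbf e_v$ denote the unit vectors, $\omega'$ an independent copy of $\omega=\omega_b$, and $\zeta$ a uniform sign. For every convex $\Phi$,
$$\E\Phi(\mathbf e_\omega-\mu)\le\E\Phi\big(\zeta(\mathbf e_\omega-\mathbf e_{\omega'})\big)\le\E\Phi(2\zeta\mathbf e_\omega)\le\E\Phi(2x).$$
Theorem~\ref{thm:bonami} now gives $\|Q_{J'}\|_q^2\le M^{-|J'|}\sum_{J\subseteq H\setminus\gamma}e(J'\cup J)$. By the triangle inequality, Cauchy--Schwarz and \eqref{eq:energy},
$$\|\E_{\nu_{\sigma,z}}\varphi-1\|_q\le(1+1/M)^{M/2}\,t^{-8}\le2t^{-8}.$$
So the deviation exceeds $t^{-7}$ with probability at most $(2/t)^q\le n^{-30}$.
\end{proof}

\section{A tree that defeats a small factorization}\label{sec:tree}

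We now prove Claim~\ref{clm:rank}. Suppose that
$$\slk(U,T)=\sum_if_i(U)\,g_i(T)$$
with at most $N$ nonzero nonnegative summands. Scale so that each $f_i$ has maximum $1$. Then $g_i\le|V(G_{t,u})|\le n^2$. We regard $f_i$ as a function of $\xi\in\Omega^B$, with $f_i(0)=0$. Note that $NK\le n^3$.

\subsection{Deleting overused groups}

Nothing in this subsection is random. We maintain a set $Z$ of deleted coordinates, which is a union of groups and is initially empty. The other groups \emph{survive}.

A \emph{literal} is a pair $(b,v)\in B\times\Omega$, read as $\xi_b=v$. A \emph{term of $f_i$ at $Z$} is a function
$$\beta\cdot\one[\xi\text{ satisfies }C]\cdot\varphi(\xi)$$
that is at most $f_i(\xi)$ whenever $\xi$ is zero on $Z$. Here $\beta>0$, the set $C$ consists of at most $D$ literals on distinct coordinates outside $Z$, and $\varphi$ is spread on the coordinates outside $Z\cup\dom C$. We write $\dom C$ for the set of coordinates of $C$.

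A \emph{test} is a pair $O_1\subseteq B\times\Omega$, $O_2\subseteq B$ with $|O_1|\le t^3$ and $|O_2|\le r$. A term \emph{passes} it if $C\cap O_1=\emptyset$ and $W(\varphi)\cap O_2=\emptyset$.

For each $i$ we keep a list of \emph{recorded} terms, initially empty. Let $A_i$ be the union of $\dom C\cup W(\varphi)$ over that list. Repeat the following round as long as step 1 is possible.
\begin{enumerate}
\item Find an $i$ and a term of $f_i$ at the current $Z$ that passes some test which no term in list $i$ passes. Record it, together with the current $Z$.
\item Delete every group that meets $A_i$ for more than $\Lambda:=N/n^{1-\eps/4}$ indices $i$.
\item While some nonempty set $Q$ of at most half the surviving groups has fewer than $|Q|/2$ cube edges to the other surviving groups, delete $Q$.
\end{enumerate}
The values of $Z$ before and after the rounds are called \emph{stages}.

\begin{claim}\label{clm:purge}
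The process stops. Each list has at most $K$ terms, $|A_i|\le K_0^{r+2}$, and $|Z|\le n^{1-\eps/10}$. At every stage, each set $Q$ of at most half the surviving groups has at least $|Q|/2$ edges to the other surviving groups.
\end{claim}
\begin{proof}
Each recorded term passes its own test and fails the tests of later terms in its list. By Theorem~\ref{thm:alon}, a list has at most $\binom{D+t^3}{D}\binom{\lceil K_0\rceil+r}{r}\le t^{O(1)}K_0^r$ terms. This proves termination and the first two bounds.

Let $R$ be the set of groups deleted so far in step 2, and $R'$ the set deleted in step 3. We have $|R|\le NK/\Lambda=n^{1-0.24\eps}$. We show by induction over the deletions that $|R'|\le5t|R|$. The cube has at least $n/\Delta$ vertices, so before a deletion in step 3 the set $R'$ is a vanishing fraction of it. After the deletion it is at most a $0.51$ fraction, so at least $0.9|R'|$ edges leave $R'$. At most $2t|R|$ of them go to $R$, and at most $|R'|/2$ go to surviving groups. Hence $|R'|\le5t|R|$, and $|Z|\le6t\Delta|R|\le n^{1-\eps/10}$.

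The last assertion holds for the whole cube, and step 3 restores it in each round.
\end{proof}

From now on $Z$ denotes the final stage. For each $i$, each $P\subseteq B\setminus Z$ with $|P|\le r$, and each $v\in\Omega^P$, restrict $f_i$ to $\xi_Z=0$ and $\xi_P=v$. Fix a decomposition of this restriction from Lemma~\ref{lem:decomp}. Multiplied by $\one[\xi_P=v]$, each piece is a term of $f_i$ at $Z$. Let $\nxt_i(P)$ be the union of $S\cup W(\varphi)$ over all $v$ and all these pieces. It is disjoint from $P$ and has size at most $K_0^2$.

Let $\cP_i$ be the smallest family that contains $\emptyset$, and contains $P\cup\{b\}$ whenever $P\in\cP_i$, $|P|<r$ and $b\in\nxt_i(P)$. Then $|\cP_i|\le2K_0^{2r}$. Put
$$W_i=A_i\cup\bigcup_{P\in\cP_i}\nxt_i(P).$$
We have $|W_i|\le K$. The decompositions with $P\in\cP_i$ contain at most $K$ pieces and remainders in total.

\subsection{Placing the crossing}

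Now make the random choices of Section~\ref{sec:spread}. Let $\cK=\{3,6,\dots,L-3\}$. We say that $i$ is \emph{attached} to $k\in\cK$ if $W_i\cap\gamma$ meets both segment $k-1$ and segment $k$. By Lemma~\ref{lem:hit} this has probability at most $K^2/(nd)$.

Let $\cN_k$ be the set of surviving groups that meet $A_i$ for some $i$ attached to $k$. A surviving group is \emph{visible} if it meets $W_i$ for some $i$ attached to some $k\in\cK$. In particular, all groups in $\cN_k$ are visible. The \emph{core} is a largest component of the subgraph of the cube induced by the surviving groups that are not visible, with ties broken by a fixed rule. The remaining surviving groups are \emph{peripheral}.

\begin{claim}\label{clm:good}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(a)] $\gamma\cap Z=\emptyset$.
\item[(b)] For every $i$, the set $W_i\cap\gamma$ meets at most two segments, and $|W_i\cap\Gamma|<r$.
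\item[(c)] Every group lies in $\cN_k$ for at most $t$ values of $k$.
\item[(d)] The core contains a $1-o(1)$ fraction of the surviving groups, including the groups of the first and last coordinates of $\gamma$.
\item[(e)] Every group contains at least $t^6$ members of $H^+\setminus\gamma$.
\end{enumerate}
\end{claim}
\begin{proof}
Property (a) fails with probability at most $|Z|/n$. Property (b) fails with probability at most $NK^3/(n^2d)+N(2hK)^r=o(1)$. Property (e) follows from the Chernoff bound, since $\Delta hp\ge n^{\eps/20}$ and $|\gamma|=t^{O(1)}$.

For (c), a surviving group lies in $\cN_k$ with probability at most $\Lambda K^2/(nd)\le n^{-\eps/2}$. For different $k\in\cK$ these events depend on disjoint bits of the string, because a whole segment separates the relevant layers. So $t$ of them occur with probability at most $(Ln^{-\eps/2})^t$. Take a union bound over the groups.

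For (d), the number $s$ of visible groups has mean at most $LNK^3/(nd)$. So $s\le n^{1-\eps/2}$ with probability $1-o(1)$. Remove the visible groups from the surviving ones. By Claim~\ref{clm:purge}, any union of the resulting components that contains at most half the surviving groups has size at most $4ts$. Some component contains more than half. Otherwise $s>0$ and each component has size at most $4ts$, so some union has size in $(4ts,8ts]$, which is impossible. Hence there are at most $(4t+1)s$ peripheral groups, and they contain at most $n^{1-\eps/4}$ coordinates.

Finally, the core depends only on segments $2,\dots,L-3$ of $\gamma$. The first and last coordinates are independent of these and uniform in their layers. So both lie in the core with probability $1-o(1)$.
\end{proof}

\subsection{The tree}

Assume that (a)--(e) hold. All choices in this subsection are made as functions of $(\gamma,H,H^+)$. The signs $y$ only decide which twin is left and which is right.

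\begin{claim}\label{clm:routes}
Each peripheral group has a path of length at most $t^4$ through peripheral groups to a core group. These \emph{routes} can be chosen so that each group lies on at most $t^5$ of them.
\end{claim}
\begin{proof}
Consider the lazy walk on the surviving groups that takes each incident edge with probability $1/(4t)$. It is symmetric. By Claim~\ref{clm:purge} its conductance is at least $1/(8t)$, so after $t^4$ steps it is within $o(1)$ of uniform in total variation. By (d), it is then in the core with probability at least $1/2$.

Start independent walks at all peripheral groups, each conditioned on ending in the core. By symmetry of the chain, the expected number of walks at a given group at a given time is at most $2$. By the Chernoff bound, with positive probability no group is met by more than $t^5$ walks. Stop each walk at its first core group and erase loops.
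\end{proof}

Using (e), choose the following distinct members of $H^+\setminus\gamma$, called \emph{connectors}. They provide each group $X$ with a \emph{left anchor} and a \emph{right anchor}.
\begin{itemize}
\item If $X$ is in the core, choose two connectors in $X$, one for each anchor.
\item If $X$ is peripheral with route $X=X_0,\dots,X_s$, choose connectors $c_j\in X_j$ for $0\le j<s$. Both anchors of $X$ are $c_0$.
\item If $X$ is deleted, choose one connector in $X$, which serves as both anchors.
\end{itemize}
The surviving sets at successive stages are nested and connected. So we can give each deleted group an adjacent \emph{parent group} that is deleted in the same round, later, or never, in such a way that following parents leads to a surviving group.

The tree $T$ contains the path on the vertices $(b,+1)$, $b\in\gamma$, with each $(b,-1)$ attached to its twin as a leaf. The left twins hang from the first vertex of the path by the following parent relation. In this list, each coordinate stands for its left twin.
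\begin{itemize}
\item Take a spanning tree of the core, rooted at the group of the first vertex of the path. Join the left anchors along it. The parent of the anchor at the root is that first vertex.
\item Along each route, the parent of $c_j$ is $c_{j+1}$, and the parent of $c_{s-1}$ is the left anchor of $X_s$.
\item The parent of the anchor of a deleted group is the left anchor of its parent group.
\item The parent of every other left twin is the left anchor of its own group.
\end{itemize}
The right twins hang from the last vertex of the path in the same way, using right anchors. This is a spanning tree of $G_{t,u}$.

The \emph{unit} of a peripheral group $X$ consists of the connectors of its route, together with the coordinates of $X$ that are neither connectors nor in $\gamma$. The units partition the coordinates outside $\gamma$ in peripheral groups. Each unit meets at most $t^4$ groups.

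For $k\in\cK$, let $z^k$ be $-1$ on the left anchors of core groups and on all units that meet a group of $\cN_k$. Let it be $+1$ elsewhere. If one of (a)--(e) fails, set $z^k\equiv+1$. For a set $J$ of segments, let $\gap(J)$ be the vector $\sigma$ that is $0$ exactly on $J$.

\begin{claim}\label{clm:slack}
In each of the following cases, $\slk(U(\xi),T)$ has the stated value for all $\xi$ in the support of $\nu^{Z'}_{\sigma,z}$. Here $k\in\cK$ and $1\le j\le L-2$.
\begin{center}
\begin{tabular}{cclc}
$Z'$ & $z$ & $\sigma$ & slack\\ \hline
$Z$ & $z^k$ & $\gap(\emptyset)$ & $0$\\
$Z$ & $z^k$ & $\gap\{j\}$ or $\gap\{j,j+1\}$ & $1$\\
$Z$ & $\equiv+1$ & $\gap\{0,1\}$ or $\gap\{0,1,2,3\}$ & $0$\\
$Z$ & $\equiv+1$ & $\gap\{0,1,3\}$ & $1$\\
any stage & $\equiv-1$ & $\gap\{k,\dots,L\}$ & $0$
\end{tabular}
\end{center}
\end{claim}
\begin{proof}
We check that $U(\xi)$ contains the parent of each left or right twin that it contains. Since connectors lie in $H^+$, each connector outside $Z'$ contributes the twin selected by $z$.

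Under $z^k$, each unit is entirely left or entirely right. Each core group contributes the left twin of its left anchor and the right twin of its right anchor. Both ends of the path are present. When $z$ is constant, only one side is used, and the corresponding end of the path is present. In that case a twin outside $Z'$ has its parent outside $Z'$, by the choice of parent groups.

The vertices $(b,-1)$ with $b\in\gamma$ are never present. So the components of $T[U(\xi)]$ correspond to the runs of ones in $\sigma$.
\end{proof}

\subsection{From factors to conjunctions}

For each $i$, start with $P=\emptyset$. While $\nxt_i(P)$ meets $\Gamma$, add the first element of the intersection to $P$. Since $P\subseteq W_i\cap\Gamma$, property (b) shows that this stops at a set $P_i\in\cP_i$. The terms obtained from $P_i$, over all $v\in\Omega^{P_i}$, are the \emph{chosen} terms of $f_i$. They depend only on $\Gamma$. A chosen term has
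$$\dom C=P_i\cup S\subseteq W_i\setminus Z,\qquad P_i\subseteq\Gamma,\qquad (S\cup W(\varphi))\cap\Gamma=\emptyset.$$
Let $F$ be the sum of all remainders, each multiplied by its indicator $\one[\xi_P=v]$, over all $i$, all $P\in\cP_i$ and all $v$. A pattern \emph{allows} a literal if the literal has positive probability under $\nu_{\sigma,z}$.

\begin{claim}\label{clm:fix}
Some outcome of the random choices satisfies (a)--(e) and also the following.
\begin{enumerate}
\item[(f)] For each pattern in Claim~\ref{clm:slack} and each recorded or chosen term with $W(\varphi)\cap\Gamma=\emptyset$, we have $|\E_{\nu_{\sigma,z}}\varphi-1|\le t^{-7}$.
\item[(g)] For each pattern in Claim~\ref{clm:slack}, the expectation of $F$ under $\nu^Z_{\sigma,z}$ is at most $n^{-4}$.
\item[(h)] For each chosen term of $f_i$, with literal set $C$, list $i$ contains a term with literal set $C'$ and spread function $\varphi'$ such that $W(\varphi')\cap\Gamma=\emptyset$ and every literal of $C'\setminus C$ is $(b,0)$ or $(b,-y_b)$ with $b\notin\Gamma$.
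\end{enumerate}
\end{claim}
\begin{proof}
There are $t^{O(1)}$ patterns. All recorded or chosen terms belong to a collection of at most $2NK\le2n^3$ terms that was fixed before the random choices. So (f) holds with probability $1-o(1)$ by Lemma~\ref{lem:lift}.

For (g), average $\nu^Z_{\sigma,z}$ over the random choices, counting only outcomes with $\gamma\cap Z=\emptyset$. Given $\gamma$, the coordinates outside $\gamma\cup Z$ become independent with law $\mu$. So on $\Omega^{B\setminus Z}$ the average has density
$$\rho(\xi)=\E_\gamma\Big[\one[\gamma\cap Z=\emptyset]\prod_{b\in\gamma}(1+\psi_{\sigma_b}(\xi_b))\Big].$$
For an independent copy $\gamma'$ of $\gamma$, Lemma~\ref{lem:hit} gives
$$\E\rho^2\le\E(2/p)^{|\gamma\cap\gamma'|}\le\big(1+2/(pd)\big)^M\le2.$$
Also $F\le n^3$ and $\E F\le n^3\tau$, so $\E F^2\le n^{-24}$. Thus $\E[\rho F]\le2n^{-12}$, and Markov's inequality shows that (g) holds with probability $1-o(1)$.

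For (h), fix $(\gamma,H,H^+)$ satisfying (a)--(e), and fix a chosen term of $f_i$. Start with $Q=A_i\cap\Gamma$ and repeat the following $t^2$ times. Consider
$$O_1=(Q\times\Omega)\setminus C,\qquad O_2=A_i\cap\Gamma.$$
Throughout, $|Q|\le r+Dt^2$, so this is a test. The chosen term passes it. Since the recording process has stopped, some term in list $i$ passes it too. Let that term have literal set $C'$ and spread function $\varphi'$. Then $W(\varphi')$ is contained in $A_i$ and avoids $O_2$, so it avoids $\Gamma$. Likewise, the coordinates of $C'\setminus C$ lie in $A_i\setminus Q$, so they avoid $\Gamma$. Add these coordinates to $Q$.

We obtain $t^2$ sets $C'\setminus C$, possibly empty, on disjoint sets of coordinates. They were selected without looking at $y$. Each has the form required in (h) with probability at least $2^{-D}$, independently of the others. All of them fail with probability at most $(1-2^{-D})^{t^2}\le n^{-10}$. A union bound over the chosen terms finishes the proof.
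\end{proof}

Fix such an outcome, and with it the tree $T$. From now on we consider only indices $i$ with $g_i(T)>0$. Give a chosen term of $f_i$ the positive \emph{weight} $g_i(T)\,\beta\,p^{|S|}$. Call it \emph{active} under a pattern if the pattern allows all its literals.

The literals on $P_i\subseteq\Gamma$ have probability $0$ or $1$, and those on $S$ have probability $0$ or $p$. So $C$ is satisfied with probability $p^{|S|}$ if the term is active, and with probability $0$ otherwise. The function $\varphi$ depends on other coordinates, so it is independent of this event. Take expectations in the factorization under $\nu^Z_{\sigma,z}$ and use (f) and (g). For the patterns of Claim~\ref{clm:slack} we obtain:
\begin{align}
&\text{if the slack is $0$, no chosen term is active;}\label{eq:zero}\\
&\text{if the slack is $1$, the active chosen terms have total weight in }[1-2t^{-7},\,1+2t^{-7}].\label{eq:one}
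\end{align}
A term \emph{mentions} segment $j$ if it has a literal on a coordinate of $\gamma$ in that segment. Its activity depends on $\sigma$ only through the segments it mentions. By (b), each chosen term mentions at most two segments.

\subsection{Correctness of the construction}

For $k\in\cK$ and $3\le j\le k$, let $\pi_j^k$ be the total weight of the chosen terms that are active under $(\gap\{j\},z^k)$ and mention segment $j-1$. Such a term also mentions segment $j$. Otherwise it would be active under $(\gap(\emptyset),z^k)$, contrary to \eqref{eq:zero}. It therefore mentions no other segment.

\begin{claim}\label{clm:start}
For some $k\in\cK$ we have $\pi_3^k\ge1/2$.
\end{claim}
\begin{proof}
Consider the chosen terms active under $\sigma=\gap\{0,1,3\}$ and $z\equiv+1$. Their total weight is at least $1-2t^{-7}$. Changing either $\sigma_2$ or $\sigma_3$ gives a pattern of slack $0$. So each of these terms mentions exactly segments $2$ and $3$, and its index is attached to $3$.

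Hence the literals of such a term outside $\gamma$ lie in visible groups, and so they lie in at most $D$ units. By (c), each unit has $z^k=-1$ for at most $t^5$ values of $k$. For all but $Dt^5$ of the $t^6-1$ values $k\in\cK$, the term is therefore active under $(\gap\{3\},z^k)$. So the average of $\pi^k_3$ over $k$ is at least $1-o(1)$.
\end{proof}

\begin{claim}\label{clm:step}
For $3\le j<k$ we have $\pi_{j+1}^k\ge\pi_j^k-4t^{-7}$.
\end{claim}
\begin{proof}
Fix $z=z^k$. Two families of chosen terms are active under $\gap\{j,j+1\}$. The first consists of the terms counted by $\pi^k_j$, since they do not mention segment $j+1$. The second consists of the terms that are active under $\gap\{j+1\}$ and do not mention segment $j$. The families are disjoint, because all terms in the first mention segment $j$. Applying \eqref{eq:one} twice gives
$$\pi_j^k+(1-2t^{-7}-\pi_{j+1}^k)\le1+2t^{-7}.$$
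Rearranging proves the claim.
\end{proof}

\begin{claim}\label{clm:end}
For every $k\in\cK$ we have $\pi_k^k=0$.
\end{claim}
\begin{proof}
Suppose that $\pi_k^k$ counts a chosen term of $f_i$ with literal set $C$. Then $i$ is attached to $k$. Let $\sigma=\gap\{k,\dots,L\}$ and $z\equiv-1$.

We first show that $(\sigma,z)$ allows every literal of $C$ whose coordinate $b$ lies in $A_i$. If $b\in\gamma$, then $b$ lies in segment $k-1$ or $k$, where $\sigma$ agrees with $\gap\{k\}$. If $b\notin\gamma$, then $b$ lies in a group of $\cN_k$, so $z^k_b=-1=z_b$.

Take the recorded term given by (h), and let $Z'$ be the stage at which it was recorded. The literals of $C'\cap C$ have coordinates in $A_i$, so they are allowed. The literals of $C'\setminus C$ are allowed by (h). By (f), $\varphi'$ has positive expectation. So the recorded term has positive expectation under the product distribution $\nu^{Z'}_{\sigma,z}$.

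Hence $f_i(\xi)>0$ for some $\xi$ in the support of that distribution. This gives $\slk(U(\xi),T)\ge f_i(\xi)g_i(T)>0$, contrary to the last row of Claim~\ref{clm:slack}.
\end{proof}

For the value of $k$ from Claim~\ref{clm:start}, Claim~\ref{clm:step} gives $\pi_k^k\ge1/2-4Lt^{-7}>0$. This contradicts Claim~\ref{clm:end}, and proves Claim~\ref{clm:rank} and Theorem~\ref{thm:main}.

\section{Hardness for graphs without small separators}

In this section $n$ is again the number of vertices.

\thmsep*

We find a hard sparse graph as a minor of $G$. The next lemma is the argument of Plotkin, Rao and Smith~\cite{PRS94}, with a graph of maximum degree three in place of a clique. Similar statements for expanders appear in~\cite{KR96,Kri19}.

\begin{lemma}\label{lem:prs}
Let $F$ have at most $k$ vertices and maximum degree at most $3$, and let $\ell\ge1$. A graph $G$ with $n\ge2$ vertices and no $F$ minor has a balanced separator of size at most $2n/\ell+10k\ell\log n$.
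\end{lemma}
\begin{proof}
Maintain a set $Y$ and branch sets forming a model of an induced subgraph of $F$, all initially empty. As long as removing $Y$ and the branch sets leaves a component $R$ with more than $n/2$ vertices, do the following. Discard the branch sets that have no neighbor in $R$. This leaves $R$ a component. Then run a breadth-first search in $G[R]$. Call an interior level \emph{thin} if the vertices before it and the vertices after it each outnumber it by a factor of at least $\ell$.

If there is a thin level, add it to $Y$. Otherwise, including any interior level multiplies either the number of vertices before it or the number after it by more than $1+1/\ell$. The depth is then at most $2\ell\log n+1$. Some vertex of $F$ has no branch set. Give it one by joining the root of the search to a neighbor of each of the at most three branch sets it must touch. This uses at most $10\ell\log n$ vertices.

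The set $R$ shrinks in every step, so the process ends with a balanced separator. Whenever a level is added to $Y$, except possibly in the last step, $|R|$ drops by at least $\ell$ times the size of the level. So $|Y|\le2n/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\ell=4n^\eta$ and $k=\lfloor n^{1-2\eta}/(80\log n)\rfloor$. Apply Theorem~\ref{thm:main} with exponent loss $\delta/2$, with $\lfloor k/4\rfloor$ vertices and twice as many edges. Replace each vertex of degree $j$ by a path on $j$ vertices, one for each incident edge. The resulting connected graph $F$ has at most $k$ vertices and maximum degree at most $3$, and it has the original graph as a minor.

By Lemma~\ref{lem:prs}, $F$ is a minor of $G$. Therefore $\xc(\ST(G))\ge\xc(\ST(F))\ge\lfloor k/4\rfloor^{2-\delta/2}\ge n^{2-4\eta-\delta}$.
\end{proof}

If $G$ is disconnected, the same proof finds $F$ as a minor of one component. So the bound holds for the forest polytope of $G$.

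\thmclass*

\begin{proof}
If $\mathcal G$ has separators of size $O(n^\beta)$ with $0<\beta<1$, then its forest polytopes have extension complexity $O(n^{1+\beta})$ by~\cite[Theorem~2]{AFHJW21}.

Conversely, suppose that the extension complexity is $O(n^{2-\delta})$ with $0<\delta<1$. A large graph with no balanced separator of size at most $n^{1-\delta/10}$ has a forest polytope of extension complexity at least $n^{2-\delta/2}$. So every large graph in $\mathcal G$ has such a separator.
\end{proof}

\section{Matroids, arborescences and rooted cuts}

Theorem~\ref{thm:main} also fixes the exponent for some related polyhedra.

\paragraph{Matroids}
Taking $m=2n$ shows that the worst-case extension complexity of the base polytope of a graphic matroid on $m$ elements is $m^{2-o(1)}$. By complementation the same holds for cographic matroids. The lower bound applies to regular matroids as well, since they include the graphic ones.

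\paragraph{Arborescences and rooted cuts}
Replace each edge of $G$ by two opposite arcs, and add a root with a single arc into $G$. The arborescence polytope of this digraph projects onto $\ST(G)$, so it needs $n^{1-o(1)}m$ inequalities in the worst case.

The same is true of the dominant of the rooted cut polytope. The number of arcs of an arborescence that enter a set $U$ equals the number of components it induces on $U$. So the inequalities requiring a cut to meet every arborescence have the transpose of $\slk$ as their slack matrix. Edmonds's description of $\ST(G)$ has only $m$ inequalities besides the rows of $\slk$. By Yannakakis's theorem, $\slk$ therefore has nonnegative rank at least $\xc(\ST(G))-m$.

\end{document}
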